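\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\N{\mathbb N}
\newcommand\be{\mathbf e}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\floor[1]{\lfloor#1\rfloor}

\title[The number of Eliahou semigroups]{The number of Eliahou semigroups\\and Wilf's conjecture up to conductor 320}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A counterexample to Wilf's conjecture must have a negative Eliahou number. We
show that there are $\exp(\Theta(c^{1/3}\log c))$ numerical semigroups of
conductor~$c$ with this property. Only $\exp(O(c^{1/3}))$ of them are
collision-free and $h$-regular, like the known infinite families. The upper
bound comes from an optimal inequality between the numbers of left elements and
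of left generators. We also find the least Eliahou number in depth four, as
conjectured by Eliahou and Fromentin, and its asymptotic value in every larger
depth.

We prove Bacher's conjecture on large left generators. Together with his
computation, this establishes Wilf's conjecture for conductor up to~320 and for
genus up to~256. We disprove two other conjectures of Bacher. Wilf's conjecture
itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a set of non-negative integers that
contains~$0$, is closed under addition and has a finite complement in~$\N$. We
follow the notation of Bacher~\cite{bacher}. Take positive integers
$m=\gamma_0<\gamma_1<\dots<\gamma_{\ell-1}<c$, none of which is a sum of smaller
ones (repetitions allowed), and let $\Gamma=\{\gamma_1,\dots,\gamma_{\ell-1}\}$.
Then
\[S=\langle m,\Gamma\rangle_c\]
is the smallest semigroup containing $m$, $\Gamma$ and $[c,\infty)$. The
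$\gamma_i$ are its \emph{left generators}, $m$ is its \emph{multiplicity} and
$c$ its \emph{conductor}. The presentation is \emph{canonical} if
$c-1\notin S$. Our inequalities hold for all presentations, while our counts and
examples concern canonical ones.

The elements of~$S$ below~$c$ are its \emph{left elements}. Their number is~$k$,
and $g=c-k$ is the \emph{genus}. The \emph{threshold interval} $[c,c+m)$
contains $r$ minimal generators of~$S$ and $s=m-r$ other elements, the
\emph{threshold non-generators}. Put $e=\ell+r$ and write $c=qm-\rho$ with
$0\le\rho<m$, so that $q$ is the \emph{depth}. The \emph{Wilf number} and the
\emph{Eliahou number} of~$S$ are:
\[W=ke-c\text,\qquad E=k\ell+qr-c=k\ell-qs+\rho\text.\]

Wilf's conjecture~\cite{wilf} asserts that $W\ge0$. It holds when
$e\le3$~\cite{fgh}, when $c\le3m$~\cite{eliahou}, when
$e\ge m/3$~\cite{eliahougraph} and when $g\le100$~\cite{def}.
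Svoray~\cite{svoray} recently proved it for $\ell\le4$ and showed that it has at
most finitely many counterexamples, with a bound on their size that is far
beyond computation. The best explicit range of conductors is
$c\le200$~\cite{bacher}.

Since $E\le W$, a counterexample must be \emph{Eliahou-negative}, that is, have
$E<0$. Infinite families of such semigroups were found by
Delgado~\cite{delgado}, Eliahou and Fromentin~\cite{ef} and
Bras-Amor\'os~\cite{bras}. Bacher~\cite{bacher} observed that they share two
properties. They are \emph{$h$-regular}, meaning that all sums of $h$ elements
of~$\Gamma$ lie in the threshold interval. They are also \emph{collision-free},
meaning that each element below $c+m$ has only one expression in terms of
generators. The semigroups found by his computer search have both properties or
come close. He classified the collision-free $h$-regular semigroups using Farey
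intervals, and stated four conjectures that shorten the search.

In this paper, we study Eliahou-negative semigroups with no regularity
assumption. Our first result measures how rare they are. Their number, for
conductor~$c$, is:
\[\exp\bigl(\Theta(c^{1/3}\log c)\bigr)\]
(Theorem~\ref{thm:count}), to be compared with $\Theta(2^{c/2})$ for all
semigroups~\cite{backelin}. The collision-free $h$-regular ones are a negligible
part of them, even on the logarithmic scale. The upper bound follows from the
inequality $k>\frac9{32}\ell^2$, which holds whenever $E<0$ and has the best
possible constant (Theorem~\ref{thm:932}).

Our second result is the first of Bacher's four conjectures: left generators of
size at least $c+m-2\gamma_1$ cannot turn the Eliahou number negative
(Theorem~\ref{thm:large}). One of his searches depended on this statement alone,
so Wilf's conjecture holds for $c\le320$ (Corollary~\ref{cor:320}). This
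corollary is the only place where we rely on a computer.

We also prove that $E\ge-\binom\ell3$ in depth four, as conjectured
in~\cite{ef}. In the other direction, we build Eliahou-negative semigroups with
$\gamma_1=m+1$, with left generators spread over a long interval, and with any
sufficiently large ratio~$c/m$. These refute two conjectures and answer a
question of~\cite{bacher}. We do not prove Wilf's conjecture.

The paper is organized as follows. Section~\ref{sec:prelim} expresses $E$ as a
sum of local terms. Section~\ref{sec:depth} bounds it in terms of the depth.
Section~\ref{sec:left} bounds the number of left generators, and
Section~\ref{sec:large} deals with the large ones. Section~\ref{sec:families}
contains the constructions and the enumeration.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words}

Let $S=\langle m,\Gamma\rangle_c$, let $p=\ell-1$ and let $M$ be the monoid
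generated by the left generators. The left elements form the set $M\cap[0,c)$.
A threshold non-generator is a sum of two left elements, so these form the set
$M\cap[c,c+m)$.

A \emph{word} is a vector $x\in\N^p$. Its \emph{length} is $|x|=\sum x_i$ and
its \emph{value} is $w(x)=\sum x_i\gamma_i$. The unit vectors are
$\be_1,\dots,\be_p$. For each $\lambda\in M$ with $\lambda<c+m$ and
$\lambda-m\notin M$, choose the lexicographically least word of
value~$\lambda$. Let $D$ be the set of chosen words and $D_j$ the set of those of
length~$j$. This device is due to Zhai~\cite{zhai}.

The set $D$ contains $0$ and all the $\be_i$, and its words have distinct values
modulo~$m$. If $x\in D$ and $y\le x$ coordinatewise, then $y\in D$. Indeed, if
$w(y)-m$ were in~$M$, or if a lexicographically smaller word had the
value~$w(y)$, then adding $x-y$ would show the same for~$x$.

For $x\in D$, define integers $\kappa(x)\ge0$ and $0\le\theta(x)<m$ by:
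\[w(x)+\kappa(x)m=c+\theta(x)\text.\]
The residue class of $w(x)$ contains $\kappa(x)$ left elements and the threshold
non-generator $c+\theta(x)$. Thus:
\[k=\sum_{x\in D}\kappa(x)\text,\qquad s=|D|\text,\qquad
\kappa(0)=q\text,\qquad\theta(0)=\rho\text.\]
As $\kappa(x)=\ceil{(c-w(x))/m}$, we have for $x\in D$ with $x_i>0$:
\begin{equation}\label{step}
\kappa(x-\be_i)\ge\kappa(x)+\floor{\gamma_i/m}\ge\kappa(x)+1\text.
\end{equation}

\subsection{A formula for the Eliahou number}

Say that the index $i$ is \emph{blocked} at $y\in D$ if $y+\be_i\notin D$.
Define:
\begin{gather*}
\beta(y)=\sum_{i\text{ blocked at }y}(y_i+1)\text,\qquad
B=\sum_{y\in D}\kappa(y)\beta(y)\text,\\
\delta(x)=q-\kappa(x)-\sum_{i}x_i\bigl(\kappa(x-\be_i)-\kappa(x)\bigr)\text,
\end{gather*}
where terms with $x_i=0$ are omitted. The next identity comes from summing along
coordinate lines, as is done for the Wilf number in~\cite{zhai}
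and~\cite[Lemma~2.6]{svoray}.

\begin{proposition}\label{prop:E}
We have $E=\rho+B-\sum_{x\in D}\delta(x)$.
\end{proposition}

\begin{proof}
A line of $D$ in direction~$i$ consists of words with $x_i=0,\dots,n$, and $i$ is
blocked only at the last one. If $\kappa$ takes the values $a_0,\dots,a_n$ on
this line, then:
\[\sum_{j=0}^na_j=(n+1)a_n+\sum_{j=1}^nj(a_{j-1}-a_j)\text.\]
Summing over all lines in all $p$ directions, we get
$pk=B+\sum_x(q-\kappa(x)-\delta(x))$. This is $k\ell=B+qs-\sum_x\delta(x)$.
\end{proof}

Call a word \emph{late} if $\theta(x)\ge m-\rho$. Since $\theta$ is injective,
there are at most $\rho$ late words. For words of length two, the use of late
words goes back to \cite[Section~2.2]{bacher}.

\begin{lemma}\label{lem:delta}
Let $x\in D_j$. If $j\le1$, then $\delta(x)=0$. If $j\ge2$, then
$\delta(x)\le j-1$, and $\delta(x)\le j-2$ unless $x$ is late. In all cases,
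$\delta(x)\le q-\kappa(x)-j$.
\end{lemma}

\begin{proof}
The first claim follows from $\kappa(0)=q$ and the last from~\eqref{step}.
Substituting $m\kappa=c-w+\theta$ in the definition of~$\delta$ gives:
\[m\delta(x)=\rho+(j-1)\theta(x)-\sum_ix_i\theta(x-\be_i)
\le\bigl(\rho+\theta(x)\bigr)+(j-2)\theta(x)\text.\]
For $j\ge2$, this is less than $jm$, and less than $(j-1)m$ if $x$ is not late.
\end{proof}

The term $\rho$ in Proposition~\ref{prop:E} pays for one unit of $\delta$ on each
late word, so:
\begin{equation}\label{master}
E\ge B-\sum_{j\ge3}(j-2)|D_j|\text.
\end{equation}
If $q\le3$, the only words with $\delta>0$ are late and have $\delta=1$. We thus
recover Eliahou's theorem~\cite{eliahou} that $E<0$ implies $q\ge4$.

\subsection{Shadows}

Let $X$ be a non-empty set of words of length $h\ge1$. Its \emph{shadow}
$\partial X$ is the set of all words $x-\be_i$ with $x\in X$ and $x_i>0$. We use
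two standard consequences of Macaulay's theorem \cite[Theorem~4.2.10]{bh}, which
was brought to this subject by Eliahou. For the first, see
also~\cite{bfs,eliahou}.

\begin{lemma}\label{lem:macaulay}
Write $|X|=\binom th$ with $t\ge h$ real. Then
$|\partial^iX|\ge\binom{t-i}{h-i}$ for $1\le i\le h$. If $h\ge2$ and
$|X|>|\partial X|$, then $|X|\ge h+1$, that is, $t\ge h+1$.
\end{lemma}

\section{Eliahou number and depth}\label{sec:depth}

The semigroups of Eliahou and Fromentin~\cite{ef} have $q=4$ and
$E=-\binom\ell3$. We show that they are extremal.

\begin{theorem}\label{thm:q4}
If $q=4$, then $E\ge-\binom\ell3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:delta}, every word has $\delta\le1$. Let $X$ be the set of
words with $\delta=1$ that are not late. By the same lemma, each $x\in X$ has
length~$3$ and $\kappa(x)=0$. Therefore, $\kappa(x-\be_i)=1$ whenever $x_i>0$.

For such an $i$, we have $w(x-\be_i)\ge c-m$ and $w(x)<c+m-\rho$. This gives
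$\gamma_i<2m-\rho=c-2m$, so $\kappa(\be_i)\ge3$. Each word $y=\be_i+\be_j$
of~$\partial X$ thus satisfies:
\[\delta(y)=4+\kappa(y)-\kappa(\be_i)-\kappa(\be_j)\le-1\text.\]
Proposition~\ref{prop:E} now yields $E\ge|\partial X|-|X|$. We may assume that
$X$ is not empty. Giving weight $x_i=y_i+1$ to each pair $y=x-\be_i$ shows that
$3|X|\le(p+2)|\partial X|$. Hence:
\[|X|-|\partial X|\le\frac{p-1}3\,|\partial X|
\le\frac{p-1}3\binom{p+1}2=\binom\ell3\text.\qedhere\]
\end{proof}

In depth four, only words of length $2$ or~$3$ can have $\delta>0$, so we also
have $E\ge\rho-\binom\ell2-\binom{\ell+1}3$. It follows that $E\ge0$ whenever
$c\le4m-\binom\ell3-\ell(\ell-1)$. This is Bacher's fourth conjecture, up to the
lower-order term $\ell(\ell-1)$.

For larger depths, we get the minimum asymptotically. Recall that a
\emph{$B_h$~set} is a set whose sums of $h$ elements are distinct up to
permutation. These sets were first used in this context in~\cite{ef}.

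\begin{theorem}\label{thm:depth}
Fix $q\ge4$. As $\ell\to\infty$, the least Eliahou number of a semigroup of
depth~$q$ with $\ell$ left generators is $-(1+o(1))\,\ell^{q-1}/(q-1)!$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:E} and Lemma~\ref{lem:delta} give
$E\ge-\sum_{j=3}^{q-1}(q-j)|D_j|$. As $|D_j|\le\binom{\ell+j-2}j$, the lower
bound follows.

Conversely, let $h=q-1$, take $m$ large with respect to~$\ell$ and let $c=qm$.
Let $\Gamma$ be a $B_h$~set of size $\ell-1$ contained in the interval
$\bigl[\frac{q-1}{q-2}m,\frac{q+1}{q-1}m\bigr)$, which is non-empty since
$q\ge4$. After a translation of~$\Gamma$, we may assume that $c-1\notin S$. Words
of length~$h$ have distinct values in the threshold interval, and words of length
$h-1$ have value at least $c-m$. So $s\ge(1+o(1))\ell^h/h!$ and
$k\le(1+o(1))\ell^{h-1}/(h-1)!$, which gives $E\le(h-q+o(1))\ell^h/h!$.
\end{proof}

\section{The number of left generators}\label{sec:left}

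The following lemma shows that, in an Eliahou-negative semigroup, the words of
some length are numerous compared with their shadow. It plays the role that
$h$-regularity has in the known examples.

\begin{lemma}\label{lem:dense}
If $E<0$, there is an $h\ge3$ such that $X=D_h$ and $Y=\partial X$ satisfy:
\begin{equation}\label{dense}
(h-2)|X|>\sum_{y\in Y}\kappa(y)\beta(y)\text,\qquad
h|X|=\sum_{y\in Y}\bigl(p+h-1-\beta(y)\bigr)\text.
\end{equation}
Writing $|X|=\binom th$ with $t\ge h$, we have:
\begin{equation}\label{pt}
p+h-1<\frac{2h-2}h\,t\text.
\end{equation}
Moreover, either $p\le h-2$ or $t\ge h+1$.
\end{lemma}

\begin{proof}
The sets $\partial D_h$ are pairwise disjoint, so~\eqref{master} shows that the
inequality in~\eqref{dense} holds for some~$h$. For $y\in Y$, the sum of $y_i+1$
over the unblocked indices is $p+h-1-\beta(y)$. Summing over~$y$ counts each
$x\in X$ with total weight $\sum x_i=h$, which proves the equality.

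By~\eqref{step}, we have $\kappa\ge1$ on~$Y$. Adding the two relations
in~\eqref{dense} therefore gives $(2h-2)|X|>(p+h-1)|Y|$. Since
$|Y|\ge\binom{t-1}{h-1}=\frac ht|X|$, we get~\eqref{pt}. If $|X|\le|Y|$, we get
$p\le h-2$. Otherwise, $t\ge h+1$ by Lemma~\ref{lem:macaulay}.
\end{proof}

\begin{theorem}\label{thm:932}
If $E<0$, then $k>\frac9{32}\ell^2$ and $\ell<(32c/9)^{1/3}$. The
constant~$\frac9{32}$ in the first inequality cannot be increased.
\end{theorem}

\begin{proof}
Take $h$, $X$ and $t$ from Lemma~\ref{lem:dense}. By~\eqref{step}, we have
$\kappa\ge i$ on $\partial^iX$. Lemma~\ref{lem:macaulay} and the
Chu--Vandermonde identity give:
\[k\ge\sum_{i=1}^hi\binom{t-i}{h-i}=\binom{t+1}{h-1}\text.\]
If $h=3$, then $t>\frac34(\ell+1)$ by~\eqref{pt}, so
$k>t^2/2>\frac9{32}\ell^2$. If $p\le h-2$, then
$k\ge\binom{h+1}2>\ell^2/2$. In the remaining case, we have $h\ge4$ and
$t\ge h+1$, so $3\le h-1\le(t+1)-3$ and $k\ge\binom{t+1}3$. As $t\ge5$, this is
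at least $\frac98(t-1)^2$, and~\eqref{pt} gives $\ell<2t-2$. This proves the
first inequality. The second follows since $E<0$ implies $k\ell<c$.

For optimality, fix a small $\eta>0$, let $n$ be large and let $m$ be large with
respect to~$n$. Take $c=4m$. Let $\Gamma$ consist of a $B_3$~set of size~$n$ in
$[\frac32m,\frac53m)$ and of $n'=\floor{(\frac13-\eta)n}$ integers in
$(\frac{11}3m,4m-1)$. The latter interval, together with $4m-1$, contains no sum
of smaller generators, so this defines a canonical semigroup. It has
$k=4+3n+\binom{n+1}2+n'$ and $s\ge\binom{n+2}3$. Thus
$E\le-\eta n^3/2+O(n^2)<0$, while $k/\ell^2$ tends to
$\frac12(\frac43-\eta)^{-2}$ as $n\to\infty$.
\end{proof}

\section{Large left generators}\label{sec:large}

Adding a large left generator can decrease the Eliahou number, as an example in
\cite[Section~6.2]{bacher} shows. We prove that this never happens when the
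resulting semigroup is Eliahou-negative.

\begin{theorem}\label{thm:large}
Let $S=\langle m,\gamma_1,\dots,\gamma_p\rangle_c$ with
$\gamma_p\ge c+m-2\gamma_1$, and let $E^-$ be the Eliahou number of
$S^-=\langle m,\gamma_1,\dots,\gamma_{p-1}\rangle_c$. If $E<0$, then $E^-\le E$.
\end{theorem}

The proof relies on lower bounds for the quantity
$k_2=\sum_{x\in D,\,|x|\ge2}\kappa(x)$. Write $\kappa_i=\kappa(\be_i)$ and
$K=\floor{\gamma_1/m}$, so that $k=q+\sum_i\kappa_i+k_2$.

\begin{lemma}\label{lem:k2}
Assume that $\gamma_p\ge c+m-2\gamma_1$ and $E<0$. Let $d_1,\dots,d_p$ be
integers with $d_i\le\min(\floor{\gamma_i/m},2K+1)$. Then:
\[k_2\ge p\qquad\text{and}\qquad q+k_2\ge d_1+\dots+d_p\text.\]
\end{lemma}

\begin{proof}
Take $h$, $X$, $Y$ and $t$ from Lemma~\ref{lem:dense}. By~\eqref{step}, we have
$\kappa\ge iK$ on $\partial^iX$. In particular, $q\ge hK$. Recall also that
$q\ge4$.

\smallskip
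\emph{The case $h\ge4$.} Lemma~\ref{lem:macaulay} gives $k_2\ge KF$, where:
\[F=\sum_{i=1}^{h-2}i\binom{t-i}{h-i}\text.\]
It is enough to show that $F\ge p$ and $h+F\ge3p$, since the latter gives
$q+k_2\ge3Kp\ge(2K+1)p$.

If $p\le h-2$, both follow from $F\ge\binom{h-1}2$. Indeed, we have
$\binom{h-1}2\ge h-2$, and $h+\binom{h-1}2\ge3(h-2)$ is equivalent to
$h^2-7h+14\ge0$.

Otherwise, we have $t=h+v$ with $v\ge1$. Each binomial coefficient in~$F$ is at
least $\binom{v+2}2\ge\frac{5v+1}2$, and the one with $i=1$ is at least
$\binom{v+2}2+1$. Together with~\eqref{pt}, this gives:
\[h+F\ge h+1+\binom{h-1}2\frac{5v+1}2\text,\qquad
3p<3(h-1)\Bigl(1+\frac{2v}h\Bigr)\text.\]
Both right-hand sides are affine in~$v$. The first has slope at least
$\frac{15}2$ and the second has slope less than~$6$. At $v=1$, they equal $14$
and $\frac{27}2$ if $h=4$. If $h\ge5$, they are at least $\frac92(h-1)$ and at
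most $\frac{21}5(h-1)$, respectively. So $h+F\ge3p$. As
$F\ge3\binom{h-1}2\ge h$, we also get $F\ge p$.

\smallskip
\emph{The case $h=3$.} No word of~$D$ of length at least~$3$ involves
$\gamma_p$, since its value would be at least $\gamma_p+2\gamma_1\ge c+m$. So
$p$ is blocked at every word of~$Y$. By~\eqref{dense}, some $y\in Y$ satisfies
$p+2-\beta(y)>3\kappa(y)\beta(y)$, that is:
\begin{equation}\label{goody}
p+2>\bigl(3\kappa(y)+1\bigr)\beta(y)\text,\qquad\text{with }\beta(y)\ge1
\text{ and }\kappa(y)\ge K\text.
\end{equation}
In particular, $p\ge3$. By~\eqref{pt}, we have $t>\frac34(p+2)$, so:
\[|Y|\ge\binom{t-1}2>\frac{9p^2-4}{32}\text.\]
The last quantity exceeds $2p-4$ for all~$p$, and exceeds $3p-5$ for $p\ge9$.
Hence $k_2\ge K|Y|\ge K(2p-3)\ge p$, which is the first claim.

If $p\ge9$, then $q+k_2\ge\max(4,3K)+K(3p-4)\ge(2K+1)p$ and we are done. Assume
that $p\le8$. By~\eqref{step}, every index $i$ that is not blocked at~$y$ has
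$d_i\le\floor{\gamma_i/m}\le\kappa(y)$. There are at most $\beta(y)$ blocked
indices, and~\eqref{goody} leaves two possibilities.
\begin{itemize}
\item We have $\kappa(y)=1$ and $\beta(y)\le2$. Then $K=1$, and
$\sum d_i\le p+4\le k_2+q$.
\item We have $\kappa(y)=2$ and $\beta(y)=1$. Then $\sum d_i\le2p+2K-1$. This is
at most $4+K(2p-3)$, since the difference is $(K-1)(2p-5)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $M^-$, $k^-$ and $s^-$ refer to $S^-$. This semigroup has the same $q$
and~$\rho$ as~$S$, and has $p$ left generators. Therefore:
\begin{equation}\label{diff}
E-E^-=k+p(k-k^-)-q(s-s^-)\text.
\end{equation}
A threshold non-generator of~$S$ that is not in $M^-$ comes from a word of~$D$
that involves~$\gamma_p$, and such a word has length at most two. Let $A$ be the
set of indices $i$ such that $x=\be_p+\be_i$ is in~$D$. For $i\in A$,
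Lemma~\ref{lem:delta} gives:
\begin{equation}\label{pair}
\kappa_i+\kappa_p=q+\kappa(x)-\delta(x)\ge q-1\text.
\end{equation}

First, assume that the threshold element $\gamma_p+\kappa_pm$ is not in~$M^-$.
Then no element $\gamma_p+jm$ with $0\le j<\kappa_p$ is in~$M^-$, so
$k-k^-\ge\kappa_p$. We also have $s-s^-\le|A|+1$. From~\eqref{diff}
and~\eqref{pair}, we get:
\[E-E^-\ge k_2+\sum_{i=1}^p(\kappa_i+\kappa_p)-q|A|\ge k_2-|A|\ge k_2-p\text.\]
This is non-negative by Lemma~\ref{lem:k2}.

Second, assume that this element is in~$M^-$. Then $s-s^-\le|A|$, and
$k-k^-\ge1$ since $\gamma_p\notin M^-$. Let $d_i=q-1-\kappa_i$ for $i\in A$ and
$d_i=0$ otherwise. From~\eqref{diff}, we get:
\[E-E^-\ge q+k_2+\sum_{i=1}^p(\kappa_i+1)-q|A|\ge q+k_2-\sum_{i=1}^pd_i\text.\]
As $\kappa_i\ge q-\ceil{\gamma_i/m}$, we have $d_i\le\floor{\gamma_i/m}$.
Moreover, \eqref{pair} gives:
\[d_i\le\kappa_p=\ceil{(c-\gamma_p)/m}\le\ceil{2\gamma_1/m}-1\le2K+1\text.\]
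Lemma~\ref{lem:k2} again shows that $E-E^-\ge0$.
\end{proof}

Removing the large generators one at a time, in decreasing order, proves the
first conjecture of \cite[Section~6.2]{bacher}.

\begin{corollary}\label{cor:conj1}
Let $S'$ be obtained from $S=\langle m,\Gamma\rangle_c$ by appending further left
generators, all at least $c+m-2\gamma_1$. If $E\ge0$, then the Eliahou number
of~$S'$ is non-negative.
\end{corollary}

\begin{corollary}\label{cor:320}
Wilf's conjecture holds for every numerical semigroup with $c\le320$ or
$g\le256$.
\end{corollary}

\begin{proof}
Bacher \cite[Section~6.3]{bacher} lists the Eliahou-negative semigroups with
$c\le320$, assuming only the statement of Corollary~\ref{cor:conj1}. He finds
$17064$ of them and checks that each has $W\ge0$. (We have not repeated this
computation.) A counterexample therefore has $c\ge321$. It also has $e\ge5$ by
\cite[Theorem~A]{svoray}, so $k<c/5$ and $g>4c/5>256$.
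\end{proof}

\section{Families of Eliahou-negative semigroups}\label{sec:families}

Earlier constructions avoid collisions by means of $B_h$~sets. We choose the
generators at random instead, and tolerate a small proportion of collisions.

\subsection{Completing a sparse semigroup}

The next result shows that the left generators of an Eliahou-negative semigroup
can include an almost arbitrary sparse set.

\begin{theorem}\label{thm:complete}
Let $\varepsilon=10^{-3}$, let $m$ be large enough and let $4m-3\le c\le4m$. Let
$S_0$ be a canonical semigroup with multiplicity~$m$ and conductor~$c$. Assume
that it has at most $\varepsilon m^{1/3}$ left generators, at most
$\varepsilon m^{1/3}$ elements below $\frac52m$ and at most
$\varepsilon m^{2/3}$ left elements.

Then there are at least $\exp(\frac17m^{1/3}\log m)$ canonical Eliahou-negative
semigroups with multiplicity~$m$ and conductor~$c$ whose left generators are
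those of~$S_0$ together with $\floor{m^{1/3}/4}$ others.
\end{theorem}

\begin{proof}
Let $n=\floor{m^{1/3}/4}$. Let $I$ be the set of integers in
$[\frac32m,\frac85m]$, of cardinality $N\ge m/11$. Choose
$\xi_1,\dots,\xi_n$ independently and uniformly in~$I$, and let $S$ be generated
by $S_0$ and the~$\xi_i$.

Sums of three $\xi_i$ lie in the threshold interval. A left element of~$S$ that
is not in~$S_0$ is thus of the form $\xi_i+\xi_j$, or $u+\xi_i$ with $u\in S_0$
and $u<\frac52m$. There are at most $\binom{n+1}2+5\varepsilon n^2$ such
expressions, and each takes a given value with probability at most~$1/N$.

The probability that one of them equals $c-1$ or a left generator of~$S_0$ is
therefore at most $(5\varepsilon n+1)n^2/N<1/100$. The probability that two
$\xi_i$ coincide tends to~$0$. Outside these events, $S$ is canonical and has
the announced left generators, since the $\xi_i$ are less than~$2m$. Moreover, we
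have $\ell\le(1+5\varepsilon)n$ and $k\le\binom{n+1}2+30\varepsilon n^2$, so
$k\ell\le0.54\,n^3$.

Let $U=\binom n3\le m/384$. Two distinct sets of three indices give the same sum
with probability at most~$1/N$. The expected number of such coincidences is at
most $U^2/(2N)<U/60$. By Markov's inequality, there are at most $U/10$ of them
with probability at least~$5/6$. In that case, $s\ge0.9\,U$ and:
\[E=k\ell-4s+\rho\le0.54\,n^3-3.6\binom n3+3<0\text.\]

At least half of the $N^n$ sequences $(\xi_i)$ thus succeed, and each semigroup
arises at most $n!$ times. The result follows since
$\log\bigl((N/n)^n\bigr)\sim\frac16m^{1/3}\log m$.
\end{proof}

Taking $S_0=\langle m,m+1\rangle_{4m}$ disproves the third conjecture of
\cite[Section~6.2]{bacher}, according to which $\gamma_1\le m+6$ implies
$E\ge0$.

\begin{corollary}
For every large enough~$m$, there is an Eliahou-negative semigroup with
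multiplicity~$m$ and $\gamma_1=m+1$.
\end{corollary}

Bacher also asks whether an Eliahou-negative semigroup can be far from
$h$-regular, with left generators in several distinct intervals
\cite[Section~5.4]{bacher}. The answer is yes. Let $m$ be even and let $\Gamma_0$
be any set of $\floor{\varepsilon m^{1/3}/3}$ odd integers in $[\frac43m,4m)$
that are distinct modulo~$m$ and not congruent to~$-1$. The odd elements
below~$4m$ generated by $m$ and $\Gamma_0$ are of the form $\gamma+jm$ with
$\gamma\in\Gamma_0$. So $S_0=\langle m,\Gamma_0\rangle_{4m}$ is a canonical
presentation, and it satisfies the hypotheses of Theorem~\ref{thm:complete}. A
fixed positive proportion of the left generators can thus be distributed at will
over $[\frac43m,4m)$.

\subsection{Enumeration}

We use a theorem of Dellamonica, Kohayakawa, Lee, R\"odl and
Samotij~\cite{dklrs}: for fixed~$h$, the number of $B_h$~sets contained in
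$\{1,\dots,n\}$ is at most $2^{O(n^{1/h})}$.

\begin{theorem}\label{thm:count}
The number of canonical Eliahou-negative semigroups with conductor~$c$ is
$\exp(\Theta(c^{1/3}\log c))$. At most $\exp(O(c^{1/3}))$ of them are
collision-free and $h$-regular for some~$h$.
\end{theorem}

\begin{proof}
A semigroup of conductor~$c$ is determined by its left generators. By
Theorem~\ref{thm:932}, these form a subset of $[1,c)$ with fewer than
$(32c/9)^{1/3}$ elements, which gives the upper bound. For the lower bound, apply
Theorem~\ref{thm:complete} to $m=\ceil{c/4}$ and $S_0=\langle m\rangle_c$.

If an Eliahou-negative semigroup is $h$-regular, then $h\ge3$
by~\eqref{master}. If it is also collision-free, then $\Gamma$ is a $B_h$~set,
and hence a $B_3$~set. There are fewer than $c$ choices for~$m$ and
$2^{O(c^{1/3})}$ choices for~$\Gamma$.
\end{proof}

Testing a set of left generators takes time polynomial in~$c$. The proof thus
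shows that the Eliahou-negative semigroups of conductor~$c$ can be listed, and
Wilf's conjecture checked for this conductor, in time
$\exp(O(c^{1/3}\log c))$. Up to the constant in the exponent, no algorithm can
list them faster.

\subsection{Arbitrary Farey intervals}

The \emph{Farey interval} of an $h$-regular semigroup is the interval
$(a'/b',a/b]$ containing $(c+m)/(hm)$ whose ends are consecutive reduced
fractions with denominator at most~$h$. It is the main parameter of the
classification in~\cite{bacher}. Once collisions are allowed and $h$ is large, it
places no restriction on the sign of~$E$ in the following range.

\begin{theorem}\label{thm:farey}
Let $h$ be large enough, and let $m$ be large enough with respect to~$h$. Assume
that $c\not\equiv1\pmod m$ and:
\[\frac54\le\frac{c+m}{hm}\le\frac74\text.\]
Then there is a canonical $h$-regular Eliahou-negative semigroup with
multiplicity~$m$ and conductor~$c$.
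\end{theorem}

\begin{proof}
Let $\omega_h$ be the largest probability that a sum of $h-1$ independent uniform
variables on $[0,1]$ falls in an interval of length~$1$. By the central limit
theorem, $\omega_h$ tends to~$0$. Fix $h\ge100$ with $\omega_h<1/2000$. All the
estimates below are for $m\to\infty$.

Let $I$ be the set of integers in $[(c+\frac34m)/h,(c+m)/h)$. It is contained in
$(m,\frac74m)$ and has $N\ge m/(5h)$ elements. Let $p$ be the least integer such
that $U=\binom ph\ge10m/h$, so that $U\sim10m/h$. Choose $\xi_1,\dots,\xi_p$
independently and uniformly in~$I$. They are distinct with probability $1-o(1)$,
and they are then, with~$m$, the left generators of an $h$-regular
semigroup~$S$ of conductor~$c$.

A sum of between $1$ and $h-1$ of the $\xi_i$, repetitions allowed, is congruent
to $c-1$ modulo~$m$ with probability at most~$1/N$, because $hN<m$. There are
$O(p^{h-1})=o(N)$ such sums, and $m$ does not divide $c-1$. So $S$ is canonical
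with probability $1-o(1)$.

A sum of $h-1$ of the $\xi_i$ is at least $(c+\frac34m)-\frac74m=c-m$, so it
accounts for only one left element. Shorter sums account for $O(p^{h-2})$ left
elements in all. Therefore, $k\ell\le(1+o(1))hU$.

Consider two distinct sets of $h$ indices. They give the same sum with
probability at most $1/N$. If they are disjoint, this probability is at most
$(\omega_h+o(1))/N$. Indeed, once the second sum is fixed, $h-1$ terms of the
first must add up to one of $N$ consecutive integers, and the last term is then
forced. A proportion $1-o(1)$ of the pairs are disjoint, so the expected number
of coincidences is at most:
\[\frac{U^2}{2N}\bigl(\omega_h+o(1)\bigr)\le\bigl(25\,\omega_h+o(1)\bigr)U
\le\frac U{70}\text.\]
With probability at least $5/7$, there are at most $U/20$ of them, so
$s\ge0.95\,U$. As $q\ge\frac54h-1\ge1.24\,h$ and $hU\ge10m$, we get:
\[E\le(1+o(1))hU-1.178\,hU+m<0\text.\qedhere\]
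\end{proof}

The ranges of $c/m$ in Theorem~\ref{thm:farey} cover a half-line. So every
sufficiently large real number is a limit of ratios $c/m$ of Eliahou-negative
semigroups.

Taking $h$ odd and $c+m=a'm+2$ with $a'=(3h+1)/2$, which is coprime to~$h$, gives
a Farey interval with $b'=h$. This disproves the conjecture of
\cite[Section~5.3]{bacher} that every $h$-regular semigroup with $b'=h$ has
$E\ge0$.

Of the four conjectures in \cite[Section~6.2]{bacher}, the first is now proved
and the third is false. The fourth holds up to a lower-order term. The second,
which says that $r<\ell$ implies $E\ge0$, remains open. It contains Wilf's
conjecture for all semigroups with $r=0$.

\end{document}
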